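\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nq}{\nabla_{\!q}}
\newcommand{\nxq}{\nabla_{\!x,q}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\title{On the existence of weak solutions to a nonlocal kinetic model
for dilute polymers: a proof by weak convergence}
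\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fritz, S\"uli and Wohlmuth that a
Navier--Stokes--Fokker--Planck system with a nonlocal time derivative and a
non-corotational drag term has global weak solutions for large data. The main
observation is that the approximate probability densities need only converge
weakly, because an integration by parts in the drag term shifts all demands for
strong convergence to the velocity. No compactness theorem for nonlocal
derivatives is therefore required. The approximations come from one implicit
time-stepping scheme, in which no term of the equations is truncated, and a
single limit completes the proof. The Sonine condition on the memory kernel can
be replaced by the weaker condition that the kernel is unbounded.
\end{abstract}

\section{Introduction}

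In the kinetic theory of dilute polymers, the Navier--Stokes equations for a
solvent are coupled to a Fokker--Planck equation for the configurations of the
molecules suspended in it. For finitely extensible chains with centre-of-mass
diffusion, global weak solutions were constructed by Barrett and S\"uli
\cite{BS11} and, for more general solvents, by Bul\'{\i}\v{c}ek, M\'alek and
S\"uli \cite{BMS}. Both works cut off the drag term and prove that the
approximate densities converge strongly.

Subdiffusive motion of the molecules leads to a Fokker--Planck equation that is
nonlocal in time. Fritz, S\"uli and Wohlmuth treated a corotational model of
this kind in \cite{FSW24}, and a model with the full drag term in \cite{FSW}.
Their proof of existence for the latter, \cite[Theorem~1]{FSW}, truncates three
terms, regularises the Maxwellian, uses two Galerkin approximations, and takes
three successive limits. It draws on nonlocal versions of the chain rule, of
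Gronwall's inequality and of the maximum principle. The strong convergence of
the densities comes from a nonlocal Aubin--Lions lemma developed for the
purpose.

The present paper proves the same theorem without these tools. It rests on two
observations. First, the system is linear in the density, and the only product
of two weakly convergent sequences is that of the density and the velocity
gradient. The entropy dissipation controls the spatial gradient of the density,
so the derivative can be moved off the velocity, which converges strongly.
Second, a discrete nonlocal derivative is a multiple of the difference between
the present value and a convex combination of past values. All our estimates for
the density are convex, so a time step with memory is no harder than one
without. For a given smooth velocity such a step is a linear elliptic problem,
and one inequality yields both the solvability of the coupled step and the
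uniform bounds.

Several ingredients are borrowed. The cancellation of stress and drag in the
entropy estimate, and the bound on the number density, are those of
\cite{BS11,BMS,FSW}. Implicit time stepping is used, with a cut-off, in
\cite{BS11}. Our discrete derivative is the L1 formula (see \cite{LX}), and
discrete convexity arguments have served to construct time-fractional gradient
flows in \cite{LL,LS}. Integration by parts in the drag term is a device known
from corotational models, cf.~\cite{BS09}; here it replaces the strong
compactness of the density for the full drag term. In recent work on a
local-in-time model with internal states, Peng \cite{Peng} combines a Galerkin
velocity with an implicit cut-off scheme and also has a density that converges
only weakly, but proves strong compactness of its state average and of certain
moments. Our treatment of the velocity is the classical one of Hopf \cite{Hopf}.

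Section~\ref{Sec:Prelim} presents the model and the two observations, as
Lemmas~\ref{Lem:Discrete} and~\ref{Lem:Weak}. Section~\ref{Sec:Analysis} states
the theorem and proves it in three steps. Section~\ref{Sec:Outlook} comments on
the scope of the method.

\section{Preliminaries}\label{Sec:Prelim}

We first fix the setting, which is that of \cite{FSW}, and list the textbook
results on which we rely. We then prove two lemmas.

\subsection{Definitions}

Throughout, $d\in\{2,3\}$, $K\in\N$, $T>0$, and $\Omega\subset\R^d$ is a bounded
Lipschitz domain. The configuration $q=(q^1,\dots,q^K)$ of a chain ranges over a
product $D$ of $K$ bounded open balls in $\R^d$ centred at the origin. We put
\[
\cO:=\Omega\times D,\quad \Omega_T:=\Omega\times(0,T),\quad
\cO_T:=\cO\times(0,T),\quad q_\infty:=\sup_{q\in D}|q|.
\]
The Maxwellian $M\in C^1_0(\overline D)$ is positive in $D$. The symbols
$\nabla$, $\Div$ and $\Delta$ act in $x$, and $\nxq$ is the gradient in $(x,q)$.
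We write $(\nabla v)_{ab}=\partial_{x_b}v_a$ and
$(\nabla v)q=((\nabla v)q^1,\dots,(\nabla v)q^K)$.

The memory kernel $k\in L^1(0,T)$ is nonnegative and nonincreasing, and
$(k*y)(t):=\int_0^tk(t-s)y(s)\dd s$. It is assumed to be of $\mathcal{PC}$ type,
meaning that the Sonine condition $k*\tilde k=1$ holds for some
$\tilde k\in L^1(0,T)$. We use this only through its consequence
\begin{equation}\label{Eq:Unbounded}
k(0+)=\infty .
\end{equation}
Indeed, a finite value of $k(0+)$ would give
$1\le k(0+)\int_0^t|\tilde k|\dd s\to0$ as $t\to0$.

\subsection{Modelling}

The unknowns are the velocity $u$, the pressure $p$, and the probability density
$M\hpsi$. With the normalisation of \cite{FSW}, and with a body force $f$, they
satisfy
\begin{equation}\label{Eq:System}
\begin{aligned}
\pt u+\Div(u\otimes u)+\nabla p-\Delta u-\Div\bS(\hpsi)&=f,
   \qquad \Div u=0 &&\text{in }\Omega_T,\\
\pt\big(Mk*[\hpsi-\hpsi_0]\big)+\Div_{x,q}\big(MJ(\hpsi,u)\big)&=0
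   &&\text{in }\cO_T,
\end{aligned}
\end{equation}
where the extra stress and the flux are
\[
\bS(h):=\sum_{j=1}^K\int_DM\,\nabla_{\!q^j}h\otimes q^j\dd q,\qquad
J(h,v):=\big(hv,\;h(\nabla v)q\big)-\nxq h .
\]
Initially, $u=u_0$ and $k*[\hpsi-\hpsi_0]=0$. The weak formulation below encodes
the conditions that $u$ vanishes on $\partial\Omega$ and that the normal
component of $MJ$ vanishes on $\partial\cO$.

\subsection{Function spaces}

We denote the inner product and norm of $L^2(\Omega)$ by $(\cdot,\cdot)$ and
$\|\cdot\|$. Let $\cV$ be the set of divergence-free fields in
$C_c^\infty(\Omega)^d$. Its closures in $L^2(\Omega)^d$ and $W^{1,2}(\Omega)^d$
are the usual solenoidal spaces $H=L^2_{0,\Div}(\Omega)$ and
$V=W^{1,2}_{0,\Div}(\Omega)$. The embeddings $V\subset H\subset V^*$ are
compact, and the inequalities of Poincar\'e and Ladyzhenskaya read
\begin{equation}\label{Eq:Lady}
\|v\|\le c_P\|\nabla v\|,\qquad
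\|v\otimes v\|\le C\|v\|^{2-d/2}\|\nabla v\|^{d/2}\qquad(v\in V);
\end{equation}
see \cite[Ch.~I, \S1 and Ch.~III, \S3]{Temam}. If $\beta\in C(\R)$ grows at most
linearly, then
\begin{equation}\label{Eq:Transport}
(\beta(y)v,\nabla y)=0\qquad(v\in\cV,\ y\in W^{1,2}(\Omega)),
\end{equation}
because $\beta(y)\nabla y$ is the gradient of a function in $W^{1,1}(\Omega)$.

A subscript $M$ indicates the weight $M$; in particular,
$(g,h)_M:=\int_\cO M\,g\cdot h\dd x\dd q$ and $\|h\|_M^2:=(h,h)_M$. Since $M$ is
bounded, and locally bounded away from zero,
\[
X:=\{h\in W^{1,2}_{\rm loc}(\cO):\ \|h\|_M^2+\|\nxq h\|_M^2<\infty\}
\]
is a Hilbert space that contains $W^{1,2}(\cO)$. It is stable under composition
with piecewise $C^1$ Lipschitz functions. If $h\in X$, then
$h(\cdot,q)\in W^{1,2}(\Omega)$ for a.e.\ $q$, so that \eqref{Eq:Transport}
applies to it, and $\nxq h=0$ a.e.\ on $\{h=0\}$.

For a fixed number $R\ge0$ we introduce the convex set
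\[
\cK:=\Big\{h\in L^2_M(\cO):\ h\ge0,\ \int_DMh\dd q\le R\ \text{ a.e.\ in }\Omega\Big\}.
\]
The function $G(s):=s\ln s-s+1$ is convex on $[0,\infty)$, increases on
$[1,\infty)$, and satisfies $0\le G(s)\le(s-1)^2$. The entropy and its
dissipation are
\[
\cE(h):=\int_\cO MG(h)\dd x\dd q,\qquad
\cI(h):=\int_{\{h>0\}}M\frac{|\nxq h|^2}{h}\dd x\dd q .
\]
For $h\in\cK\cap X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:CS}
\Big\|\int_DM|\nxq h|\dd q\Big\|^2\le R\,\cI(h),
\qquad\text{and hence}\qquad
\|\bS(h)\|^2\le q_\infty^2R\,\cI(h).
\end{equation}

Besides the Lax--Milgram lemma, we use the following two standard results.
\begin{itemize}
\item[(B)] A continuous vector field $F$ on a closed ball centred at the origin
of a finite-dimensional Euclidean space has a zero if $(F(v),v)>0$ on the
boundary of the ball. This is a form of Brouwer's theorem
\cite[Ch.~II, Lemma~1.4]{Temam}.
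\item[(DP)] On a finite measure space, a bounded sequence in $L^1$ is relatively
weakly compact if and only if it is uniformly integrable (Dunford--Pettis). A
sequence $h_m\ge0$ has both properties if $G(h_m)$ is bounded in $L^1$ (de la
Vall\'ee Poussin). See \cite[Ch.~2]{FL}.
\end{itemize}

\subsection{Discrete nonlocal derivative}

For $N\in\N$ put $\tau:=T/N$, $t_n:=n\tau$, and
\[
b_j:=\frac1\tau\int_{t_j}^{t_{j+1}}k\dd s\quad(0\le j<N),\qquad\lambda:=b_0 .
\]
Then $b_0\ge b_1\ge\dots\ge0$. By \eqref{Eq:Unbounded}, $\lambda$ is positive
and tends to infinity with $N$. Given elements $y^0,y^1,\dots$ of a Banach
space, let $y$ be the step function with value $y^n$ on $(t_{n-1},t_n]$. Then
\begin{equation}\label{Eq:Conv}
Y^n:=(k*[y-y^0])(t_n)=\tau\sum_{j=1}^nb_{n-j}(y^j-y^0).
\end{equation}
We define $\partial_k^ny:=(Y^n-Y^{n-1})/\tau$, so that
$\tau\sum_{j=1}^n\partial_k^jy=Y^n$.

\begin{Lemma}\label{Lem:Discrete}
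For $1\le n\le N$ there are weights $\omega_{nj}\ge0$, independent of $y$, such
that
\[
\partial_k^ny=\lambda\Big(y^n-\sum_{j=0}^{n-1}\omega_{nj}y^j\Big),\qquad
\sum_{j=0}^{n-1}\omega_{nj}=1 .
\]
\end{Lemma}

\begin{proof}
Collecting coefficients in \eqref{Eq:Conv}, we find
$\lambda\omega_{n0}=b_{n-1}$ and $\lambda\omega_{nj}=b_{n-1-j}-b_{n-j}$ for
$1\le j<n$. These numbers are nonnegative and add up to $b_0=\lambda$.
\end{proof}

\subsection{Weak continuity of the flux}

The next lemma takes the place of a compactness theorem for the density. It
makes no assumption on any time derivative.

\begin{Lemma}\label{Lem:Weak}
Let $(u_m)$ be bounded in $L^2(0,T;V)$ and converge to $u$ in $L^2(\Omega_T)^d$.
Let $h_m\in L^2(0,T;X)$ take values in $\cK$ and satisfy
$\int_0^T(\cE(h_m)+\cI(h_m))\dd t\le C$. Then, along a subsequence,
\begin{equation}\label{Eq:WeakLimits}
h_m\wto h,\qquad \nxq h_m\wto\nxq h,\qquad h_mu_m\wto hu,\qquad
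h_m\nabla u_m\wto h\nabla u
\end{equation}
weakly in $L^1_M(\cO_T)$. In particular, $J(h_m,u_m)\wto J(h,u)$ in
$L^1_M(\cO_T)$ and $\bS(h_m)\wto\bS(h)$ in $L^1(\Omega_T)$. The limit satisfies
\begin{equation}\label{Eq:LimitBounds}
h\ge0,\quad\int_DMh\dd q\le R,\quad G(h)\in L^1_M(\cO_T),\quad
|\nxq h|\in L^2(\Omega_T;L^1_M(D)).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathrm d\mu:=M\dd x\dd q\dd t$. By (DP), the sequence $(h_m)$ is uniformly
integrable with respect to $\mu$. The other three sequences in
\eqref{Eq:WeakLimits} have the form $\sqrt{h_m}\,z_m$, where $z_m$ is
\[
\mathbf 1_{\{h_m>0\}}\frac{\nxq h_m}{\sqrt{h_m}},\qquad
\sqrt{h_m}\,u_m,\qquad\text{or}\qquad\sqrt{h_m}\,\nabla u_m .
\]
Each of these is bounded in $L^2(\mu)$: the first by the bound on $\cI$, and the
others because $\int_DMh_m\dd q\le R$. Thus
$\int_A\sqrt{h_m}|z_m|\dd\mu\le C(\int_Ah_m\dd\mu)^{1/2}$ for every measurable
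$A\subset\cO_T$. By (DP), all four sequences have weak limits in $L^1(\mu)$
along a subsequence. Call the first limit $h$.

As $1/M$ is locally bounded, these convergences also hold in the sense of
distributions on $\cO_T$, so the second limit is $\nxq h$. The bounds on $h_m$,
on $G(h_m)$ and, from \eqref{Eq:CS}, on $\nxq h_m$ in $L^2(\Omega_T;L^1_M(D))$
define convex subsets of $L^1(\mu)$. These are closed by Fatou's lemma, hence
weakly closed, and \eqref{Eq:LimitBounds} follows. In particular, $hu$ and
$h\nabla u$ belong to $L^1(\mu)$, since $u\in L^2(0,T;V)$.

To identify the last two limits, fix $\varphi\in C_c^\infty(\cO_T)$ and set
\[
a_m:=\int_DMh_m\varphi\dd q,\qquad a:=\int_DMh\varphi\dd q .
\]
We have $|a_m|+|\nabla a_m|\le C_\varphi\big(R+\int_DM|\nabla h_m|\dd q\big)$,
so $(a_m)$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$ by \eqref{Eq:CS}. It
converges to $a$ weakly in $L^1(\Omega_T)$, and therefore also weakly in
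$L^2(0,T;W^{1,2}(\Omega))$. Since $u_m\to u$ strongly in $L^2(\Omega_T)^d$, we
obtain $\int_{\Omega_T}a_mu_m\to\int_{\Omega_T}au$ and
\[
\int_{\Omega_T}a_m\,\partial_{x_i}u_m
=-\int_{\Omega_T}u_m\,\partial_{x_i}a_m
\;\longrightarrow\;-\int_{\Omega_T}u\,\partial_{x_i}a
=\int_{\Omega_T}a\,\partial_{x_i}u .
\]
By Fubini's theorem, this says that
$\int h_mu_m\varphi\dd\mu\to\int hu\varphi\dd\mu$ and
$\int h_m\nabla u_m\varphi\dd\mu\to\int h\nabla u\,\varphi\dd\mu$. As $\varphi$
was arbitrary, the two limits are $hu$ and $h\nabla u$.
\end{proof}

\section{Analysis}\label{Sec:Analysis}

The notion of solution and the hypotheses are those of
\cite[Definition~1 and Assumption~1]{FSW}.

\begin{Definition}\label{Def:Weak}
A \emph{weak solution} of \eqref{Eq:System} is a pair $(u,\hpsi)$ with the
following three properties.
\begin{itemize}
\item[(i)] It has the regularity
\begin{gather*}
u\in C_w([0,T];H)\cap L^2(0,T;V)\cap W^{1,4/d}(0,T;V^*),\qquad
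\bS(\hpsi)\in L^2(\Omega_T)^{d\times d},\\
0\le\hpsi\in L^\infty(\Omega_T;L^1_M(D)),\qquad
\nxq\hpsi\in L^2(\Omega_T;L^1_M(D)^{d(K+1)}),\\
\hpsi\ln\hpsi\in L^1_M(\cO_T),\qquad
Mk*\hpsi\in L^1(\cO_T)\cap BV([0,T];[W^{1,\infty}(\cO)]^*).
\end{gather*}
\item[(ii)] For all $w\in L^{4/(4-d)}(0,T;V)$ and
$\zeta\in C([0,T];W^{1,\infty}(\cO))$,
\begin{align}
\langle\pt u,w\rangle
&=\int_0^T\big[(u\otimes u-\nabla u-\bS(\hpsi),\nabla w)+(f,w)\big]\dd t,
\label{Eq:WeakNS}\\
\big\langle\pt(Mk*[\hpsi-\hpsi_0]),\zeta\big\rangle
&=\int_0^T(J(\hpsi,u),\nxq\zeta)_M\dd t .
\label{Eq:WeakFP}
\end{align}
\item[(iii)] As $t\to0$, $u(t)\wto u_0$ in $H$ and
$(Mk*[\hpsi-\hpsi_0])(t)\wto0$ in $L^1(\cO)$.
\end{itemize}
\end{Definition}

\begin{Assumption}\label{Ass}
The domains, the Maxwellian and the kernel are as in Section~2.1, and
\begin{itemize}
\item $f\in L^2(\Omega_T)^d$ and $u_0\in H$;
\item $\hpsi_0\ge0$, $\hpsi_0\ln\hpsi_0\in L^1_M(\cO)$, and
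$\varrho_0:=\int_DM\hpsi_0\dd q\in L^\infty(\Omega)$.
\end{itemize}
\end{Assumption}

\begin{Theorem}\label{Thm:Main}
Under Assumption~\ref{Ass}, the system \eqref{Eq:System} has a weak solution.
This remains true if the Sonine condition on $k$ is replaced by $k(0+)=\infty$.
\end{Theorem}

The first sentence is \cite[Theorem~1]{FSW}. From now on
$R:=\|\varrho_0\|_{L^\infty(\Omega)}$. The proof has three steps.

\smallskip
\noindent\textbf{Step 1 (given velocity):} We solve one time step of the
Fokker--Planck equation and show that it preserves $\cK$ and obeys an entropy
inequality.

\smallskip
\noindent\textbf{Step 2 (fixed $m$):} We couple this to an implicit Euler step
for the velocity in a finite-dimensional space $V_m$, with a time step that
depends on $m$.

\smallskip
\noindent\textbf{Step 3 ($m\to\infty$):} We show that the velocities converge
strongly and conclude by Lemma~\ref{Lem:Weak}.

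\subsection{Step 1: A linear elliptic problem}

\begin{Lemma}\label{Lem:Elliptic}
Let $\lambda>0$, $g\in\cK$, and let $v\in\cV$ satisfy
$q_\infty^2\|\nabla v\|_{L^\infty(\Omega)}^2\le\lambda$. There is a unique
$h\in X$ such that
\begin{equation}\label{Eq:Elliptic}
\lambda(h-g,\zeta)_M=(J(h,v),\nxq\zeta)_M\qquad\forall\zeta\in X .
\end{equation}
The map $v\mapsto h$ is continuous from the $W^{1,\infty}$ norm to $X$.
Moreover, $h\in\cK$ and
\begin{equation}\label{Eq:Entropy}
\lambda\big(\cE(h)-\cE(g)\big)+\cI(h)\le(\bS(h),\nabla v).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Existence.} The bilinear form
$A_v(h,\zeta):=\lambda(h,\zeta)_M-(J(h,v),\nxq\zeta)_M$ is bounded on $X$. By
\eqref{Eq:Transport}, $(hv,\nabla h)_M=0$. Since $|(\nabla v)q|\le\sqrt\lambda$,
it follows that
\[
A_v(h,h)\ge\lambda\|h\|_M^2+\|\nxq h\|_M^2-\sqrt\lambda\,\|h\|_M\|\nq h\|_M
\ge\tfrac\lambda2\|h\|_M^2+\tfrac12\|\nxq h\|_M^2 .
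\]
By the Lax--Milgram lemma, $A_v$ defines an isomorphism $X\to X^*$. This
operator depends continuously on $v$ in the operator norm, and hence so does its
inverse.

\emph{Invariance of $\cK$.} For $h_-:=\min\{h,0\}$ we have
$A_v(h_-,h_-)=A_v(h,h_-)=\lambda(g,h_-)_M\le0$, so $h\ge0$. Next, let
$\varrho:=\int_DMh\dd q\in W^{1,2}(\Omega)$ and test \eqref{Eq:Elliptic} with the
$q$-independent function $z:=\max\{\varrho-R,0\}$. Using $\int_DMg\dd q\le R$
and \eqref{Eq:Transport}, we get
\[
\lambda\|z\|^2+\|\nabla z\|^2\le(\varrho v,\nabla z)=((z+R)v,\nabla z)=0 .
\]
Thus $\varrho\le R$, and $h\in\cK$.

\emph{Entropy.} For $0<\delta<1$, test \eqref{Eq:Elliptic} with
$\ln(h+\delta)=G'(h+\delta)\in X$. Convexity gives
$(h-g)G'(h+\delta)\ge G(h+\delta)-G(g+\delta)$, and the transport term in $x$
vanishes by \eqref{Eq:Transport}. Hence
\[
\lambda\big(\cE(h+\delta)-\cE(g+\delta)\big)
+\int_\cO M\frac{|\nxq h|^2}{h+\delta}\dd x\dd q
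\le\Big(\frac{h}{h+\delta}(\nabla v)q,\nq h\Big)_M .
\]
Let $\delta\to0$, using monotone convergence in the dissipation and dominated
convergence in the other terms. Since $\nxq h=0$ a.e.\ on $\{h=0\}$, the
dissipation tends to $\cI(h)$ and the right-hand side tends to
$((\nabla v)q,\nq h)_M=(\bS(h),\nabla v)$.
\end{proof}

\subsection{Step 2: The discrete system and its energy estimate}

Choose a sequence in $\cV\setminus\{0\}$ that is dense in $V$, and let $V_m$ be
the span of its first $m$ members, with the $L^2$ inner product. Put
\[
C_0:=\tfrac12\|u_0\|^2+\|k\|_{L^1(0,T)}\,\cE(\hpsi_0)
+\tfrac12c_P^2\|f\|_{L^2(\Omega_T)}^2,\qquad
B_m:=\{v\in V_m:\tfrac12\|v\|^2\le C_0+1\}.
\]
Since $B_m$ is bounded in $W^{1,\infty}(\Omega)^d$ and $\lambda\to\infty$ as
$N\to\infty$, we can fix $N=N(m)\ge m$ such that
$q_\infty^2\|\nabla v\|_{L^\infty(\Omega)}^2\le\lambda$ for all $v\in B_m$.

Set $u^0:=u_0$, $h^0:=\min\{\hpsi_0,m\}$ and
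$f^n:=\tau^{-1}\int_{t_{n-1}}^{t_n}f\dd t$. Then $h^0\in\cK$ and
$\cE(h^0)\le\cE(\hpsi_0)$. For $n=1,\dots,N$ we consider the equations
\begin{align}
\tau^{-1}(u^n-u^{n-1},w)
&=(u^n\otimes u^n-\nabla u^n-\bS(h^n),\nabla w)+(f^n,w)
&&\forall w\in V_m,\label{Eq:SchemeNS}\\
(\partial_k^nh,\zeta)_M&=(J(h^n,u^n),\nxq\zeta)_M
&&\forall\zeta\in X.\label{Eq:SchemeFP}
\end{align}

\begin{Lemma}\label{Lem:Scheme}
There are $u^n\in B_m$ and $h^n\in\cK\cap X$, $1\le n\le N$, that solve
\eqref{Eq:SchemeNS}, \eqref{Eq:SchemeFP} and satisfy
\begin{equation}\label{Eq:Energy}
W^n:=\tfrac12\|u^n\|^2+\tau\sum_{j=1}^n
\Big(b_{n-j}\,\cE(h^j)+\tfrac12\|\nabla u^j\|^2+\cI(h^j)\Big)\le C_0 .
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that the steps before $n$ have been completed. For $1\le j\le n$, the
convex combination $g^j:=\sum_{i<j}\omega_{ji}h^i$ lies in $\cK$, and by
Lemma~\ref{Lem:Discrete} equation \eqref{Eq:SchemeFP} at step $j$ is
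\eqref{Eq:Elliptic} with data $g^j$ and $u^j$.

Take any $v\in B_m$ as a trial value of $u^n$, and let $h^n\in\cK\cap X$ be the
corresponding solution of \eqref{Eq:SchemeFP} from Lemma~\ref{Lem:Elliptic}. For
$1\le j\le n$, let $r^j\in V_m$ be the residual of \eqref{Eq:SchemeNS} at step
$j$, so that $(r^j,w)$ is its left-hand side minus its right-hand side. Then
$r^j=0$ for $j<n$, and $F(v):=r^n$ is continuous on $B_m$.

Write $e^j:=\cE(h^j)$. From \eqref{Eq:Entropy}, the convexity of $\cE$ and
Lemma~\ref{Lem:Discrete},
\[
(\bS(h^j),\nabla u^j)\ge\lambda\Big(e^j-\sum_{i<j}\omega_{ji}e^i\Big)+\cI(h^j)
=\partial_k^je+\cI(h^j).
\]
Also, $(u^j\otimes u^j,\nabla u^j)=0$ by \eqref{Eq:Transport}. The inequalities
of Poincar\'e and Young therefore give
\[
(r^j,u^j)\ge\frac{\|u^j\|^2-\|u^{j-1}\|^2}{2\tau}+\tfrac12\|\nabla u^j\|^2
+\partial_k^je+\cI(h^j)-\tfrac12c_P^2\|f^j\|^2 .
\]
Multiply by $\tau$ and sum over $1\le j\le n$. By \eqref{Eq:Conv} and the bounds
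$\tau\sum_jb_{n-j}\le\|k\|_{L^1(0,T)}$ and
$\tau\sum_j\|f^j\|^2\le\|f\|_{L^2(\Omega_T)}^2$, we obtain
\[
\tau(F(v),v)\ge W^n-C_0\ge\tfrac12\|v\|^2-C_0\qquad\forall v\in B_m .
\]
The last expression equals $1$ on the boundary of $B_m$, so $F$ has a zero by
(B). We take this zero as $u^n$. Then \eqref{Eq:SchemeNS} holds, and the first
inequality above is \eqref{Eq:Energy}.
\end{proof}

\subsection{Step 3: The limit process \texorpdfstring{$m\to\infty$}{m to infinity}}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $t\in(t_{n-1},t_n]$ put $u_m(t):=u^n$, $h_m(t):=h^n$ and $\bar t:=t_n$, so
that $0\le\bar t-t<\tau\le T/m$. Subsequences are not relabelled.

\smallskip
\emph{Uniform bounds.} By \eqref{Eq:Energy}, for every $t\in(0,T]$,
\begin{equation}\label{Eq:Bounds}
\tfrac12\|u_m(t)\|^2+\int_0^{\bar t}
\Big(k(\bar t-s)\,\cE(h_m)+\tfrac12\|\nabla u_m\|^2+\cI(h_m)\Big)\dd s\le C_0 .
\end{equation}
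Fix $\sigma\in(0,T/2)$ with $k(2\sigma)>0$, and let $m\ge T/\sigma$. Then
$k(\bar t-s)\ge k(2\sigma)$ whenever $t-\sigma<s<t$. The integral of $\cE(h_m)$
over any subinterval of $(0,T)$ of length $\sigma$ is thus at most
$C_0/k(2\sigma)$. Consequently $\int_0^T(\cE(h_m)+\cI(h_m))\dd t$ is bounded
independently of $m$.

\smallskip
\emph{The Navier--Stokes equations.} By \eqref{Eq:Bounds}, \eqref{Eq:Lady} and
\eqref{Eq:CS}, the tensors
$\Sigma_m:=u_m\otimes u_m-\nabla u_m-\bS(h_m)$ are bounded in the reflexive
space $L^{4/d}(0,T;L^2(\Omega)^{d\times d})$. We may assume that they converge
weakly there to some $\Sigma$. Summing \eqref{Eq:SchemeNS} gives
\[
(u_m(t)-u_0,w)=\int_0^{\bar t}\big[(\Sigma_m,\nabla w)+(f,w)\big]\dd s
\qquad(w\in V_m,\ 0<t\le T).
\]
The right-hand side converges for every $t$ and every $w\in\bigcup_iV_i$,
because the integral over $(t,\bar t)$ tends to zero by H\"older's inequality.
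As $u_m(t)$ is bounded in $H$, it converges weakly in $H$, for every $t$, to a
limit $u(t)$. We have $\|u(t)\|^2\le2C_0$ and, by density,
\begin{equation}\label{Eq:LimitNS}
(u(t)-u_0,w)=\int_0^t\big[(\Sigma,\nabla w)+(f,w)\big]\dd s\qquad(w\in V).
\end{equation}
With $u(0):=u_0$, it follows that $u\in C_w([0,T];H)\cap W^{1,4/d}(0,T;V^*)$.

Since $H\subset V^*$ is compact, $u_m(t)\to u(t)$ in $V^*$ for every $t$, and
$u_m\to u$ in $L^2(0,T;V^*)$ by dominated convergence. By \eqref{Eq:Bounds},
also $u_m\wto u$ in $L^2(0,T;V)$, and
\[
\|u_m-u\|_{L^2(\Omega_T)}^2
\le\|u_m-u\|_{L^2(0,T;V^*)}\|u_m-u\|_{L^2(0,T;V)}\to0 .
\]
Lemma~\ref{Lem:Weak} now applies. Denote the weak limit of $h_m$ by $\hpsi$. The
properties of $\hpsi$, $\nxq\hpsi$, $\hpsi\ln\hpsi$ and $\bS(\hpsi)$ in
Definition~\ref{Def:Weak}(i) follow from \eqref{Eq:LimitBounds} and the bound
$|\bS(\hpsi)|\le q_\infty\int_DM|\nq\hpsi|\dd q$. Each term of $\Sigma_m$
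converges at least weakly in $L^1(\Omega_T)$, and so
$\Sigma=u\otimes u-\nabla u-\bS(\hpsi)$. Differentiating \eqref{Eq:LimitNS} in
$V^*$ gives \eqref{Eq:WeakNS}, as $4/(4-d)$ is the exponent conjugate to $4/d$.

\smallskip
\emph{The Fokker--Planck equation.} Fix $\zeta\in W^{1,\infty}(\cO)\subset X$
and put
\[
y_m(s):=\big(h_m(s)-\min\{\hpsi_0,m\},\zeta\big)_M,\qquad
y(s):=\big(\hpsi(s)-\hpsi_0,\zeta\big)_M .
\]
Summing \eqref{Eq:SchemeFP} and using \eqref{Eq:Conv}, we find
\begin{equation}\label{Eq:SummedFP}
(k*y_m)(\bar t)=\int_0^{\bar t}(J(h_m,u_m),\nxq\zeta)_M\dd s .
\end{equation}
We have $|y_m|\le2R|\Omega|\,\|\zeta\|_{L^\infty(\cO)}$ and $y_m\wto y$ in
$L^1(0,T)$, so $y_m\to y$ weakly-$*$ in $L^\infty(0,T)$. With $k$ extended by
zero, $k(\bar t-\cdot)\to k(t-\cdot)$ in $L^1(0,T)$ by continuity of
translations. The left-hand side of \eqref{Eq:SummedFP} therefore tends to
$(k*y)(t)$. On the right, the integrand converges weakly in $L^1(0,T)$ by
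Lemma~\ref{Lem:Weak}. In particular it is uniformly integrable, so its integral
over $(t,\bar t)$ tends to zero. Hence $\Phi:=Mk*[\hpsi-\hpsi_0]$ satisfies
\[
\int_\cO\Phi(t)\,\zeta\dd x\dd q=\int_0^t\langle\ell(s),\zeta\rangle\dd s,
\qquad\text{where }\
\langle\ell(s),\zeta\rangle:=\big(J(\hpsi(s),u(s)),\nxq\zeta\big)_M .
\]
Let $Z:=[W^{1,\infty}(\cO)]^*$. The function $\ell$ is the image of
$J(\hpsi,u)\in L^1(0,T;L^1_M(\cO)^{d(K+1)})$ under a bounded linear map into
$Z$, and so is Bochner integrable. Thus $\Phi\in W^{1,1}(0,T;Z)$ and
$\pt\Phi=\ell$. Pairing this identity with
$\zeta\in C([0,T];W^{1,\infty}(\cO))$ gives \eqref{Eq:WeakFP}.

Finally,
\[
\|\Phi(t)\|_{L^1(\cO)}\le2R|\Omega|\int_0^tk\dd s\qquad(0<t\le T),
\]
which tends to zero with $t$ and completes the proof of (iii). Moreover,
$(Mk*\hpsi)(t)=\Phi(t)+M\hpsi_0\int_0^tk\dd s$ defines an element of
$L^1(\cO_T)\cap W^{1,1}(0,T;Z)$. Since $W^{1,1}(0,T;Z)\subset BV([0,T];Z)$, this
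completes the proof of (i), and of the theorem.
\end{proof}

\section{Outlook}\label{Sec:Outlook}

The memory entered the proof only through three properties of the kernel.
Monotonicity gave the convex weights, unboundedness made the elliptic problems
coercive, and integrability controlled the convolution. The resolvent kernel
played no further part, and $k$ was allowed to vanish near $T$. The solution is
also slightly better than Definition~\ref{Def:Weak} requires: the nonlocal
derivative is an integrable function of time rather than a measure, and the
initial condition for the density holds in the norm of $L^1(\cO)$. The recovery
of the pressure and the conditional uniqueness result,
\cite[Theorems~2 and~3]{FSW}, are separate statements that we have not
revisited.

Lemma~\ref{Lem:Weak} depends on the centre-of-mass diffusion, which supplies the
bound on the spatial gradient of the density, and on the linearity of the flux
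and the stress in the density. It does not cover coefficients that depend
nonlinearly on the density, or models without centre-of-mass diffusion. For the
latter, the local-in-time existence theory is due to Masmoudi \cite{Masmoudi},
and it would be interesting to know whether it extends to equations with memory.

\end{document}
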